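# Certified safety of gravitational-wave data quality vetoes at minimal injection cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** Virgo and LIGO build data quality vetoes from auxiliary channels that show no significant response to a list of hardware injections. This null test does not bound the fraction of real signals that a veto removes. We replace it with random injections and closed-form upper limits on the response of every channel to a whole family of waveforms. For linear couplings, these limits hold at finite sample size in arbitrary noise, and they turn the dead time of a veto into a confidence limit on lost signals. We then determine the least injected energy that can certify $J$ channels at tolerance $\delta$, with error probabilities $\alpha$ and $\beta$. For large $J$ it is asymptotic to

$$2(1-\alpha-\beta)\,\frac{N}{\delta^2}\Big(\sqrt{\ln J}+\sqrt{\ln(1/\alpha)}\Big)^2,$$

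where $N$ solves a convex design problem. Our limits attain this value without a noise model, and no adaptive campaign does better, even in known Gaussian noise. A last result covers couplings that change during a run. All results are analytical: no detector data or simulations are used.

## 1. Introduction

Searches for transient gravitational waves (GWs) rely on detector characterization to recognize instrumental glitches. The Virgo Collaboration has described this work for the O3 run in [1]. Its offline vetoes removed 0.18% of the science data, and its online veto stream for compact binary searches flagged 0.05%. Such dead times measure the loss of signals only if the signals cannot themselves activate the vetoes.

This property, called *safety*, was examined in [1] after the run. Sine-Gaussian waveforms lasting 0.6 s were injected between 19 and 811 Hz, with signal-to-noise ratios (SNRs) of about 20 to 500. The Poisson null test of Essick, Mo and Katsavounidis [2] marked 69 of about 2500 channels as unsafe. LIGO used the same test during O4 [3]. Earlier studies derived empirical amplitude conditions for using unsafe channels [4, 5], or exploited known transfer functions [6].

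A null test controls the probability of discarding a safe channel. Protecting signals requires control of the opposite error, including for waveforms and times at which nothing was injected. This article gives three results in that direction.

- **A guarantee.** After thresholds are raised by computable margins, the fraction of signals vetoed is at most the original dead time. This holds at a chosen confidence, for all vetoes at once and for any noise (Theorems 1 and 2).
- **Its optimal cost.** We find the minimal injected energy, including its leading constant. Dropping the noise model costs nothing at leading order, and adaptive injections gain nothing (Theorem 3).
- **Coverage of a whole run.** Injections at random times bound how long any coupling exceeded its tolerance (Theorem 4).

Several ingredients come from other fields. Campi and Weyer [7] used random inputs to obtain confidence sets for transfer functions in essentially arbitrary noise. Bounding a norm with random probes goes back to Dixon [8]; recent work on noiseless probes includes [9, 10]. Tu, Boczar and Recht [11] gave lower bounds, up to constants, for estimating the gain of a single noisy system. Max–min design problems govern sequential tests among a fixed set of hypotheses as $\alpha\to0$ [12]; see [13] for linear systems. To our knowledge, the bounds on vetoed signals and the sharp joint dependence on $J$ and $\alpha$ are new.

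Section 2 defines the model. Section 3 presents the upper limits and their use for vetoes. Section 4 deals with the cost of a campaign, and Section 5 with changing couplings. Section 6 discusses future runs. The longer proofs are collected in Appendix A.

## 2. Auxiliary channels and hardware injections

This section first states the assumptions, and then introduces the quantity that determines what to inject.

### 2.1. Features and gains

A waveform is a vector of $\mathbb R^D$, whitened so that its Euclidean norm is its SNR in the strain channel. Its *energy* is its squared norm. The signals to be protected form a compact set $S$ that spans $\mathbb R^D$. The main example is the ball of all waveforms with SNR at most $\rho$.

A veto reads $J$ *features*, each a real vector obtained by linear filtering of auxiliary data around a candidate. A feature can be the two quadratures of an Omicron tile, a Fourier bin, or the samples entering a band-limited RMS. Different lags count as different features, and whitening filters are held fixed. We assume the following.

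- **(H1) Linearity.** A waveform $w$, astrophysical or injected, changes feature $j$ from $n_j$ to $n_j+L_jw$. The unknown matrix $L_j$ lies in a known nonzero linear space $\mathcal C_j$, which may contain all matrices.
- **(H2) Randomization.** The values $n_{ij}$ that the features would take at injection $i$ without the campaign are jointly independent of the random numbers used to draw the injections. Injections are spaced so that their responses do not overlap.
- **(H3) Stability.** The couplings are the same during the campaign and the run. Section 5 removes this assumption.

The noise may be non-Gaussian, non-stationary and correlated between channels.

The *gain* of a coupling is the largest change that a signal can produce:

$$\Gamma(L)=\max_{s\in S}\|Ls\|,\qquad \Gamma_j=\Gamma(L_j).$$

Passing a null test does not bound it. For instance, a strong narrow resonance goes unnoticed if the injections carry too little energy at its frequency.

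### 2.2. Covering spectra

For a covariance matrix $\Sigma$, put $|L|_\Sigma^2=\operatorname{tr}(L\Sigma L^{\mathsf T})$. We say that $\Sigma$ *covers* the signals if $|L|_\Sigma\ge\Gamma(L)$ for every $L$ in every $\mathcal C_j$. Define

$$N=\min\{\operatorname{tr}\Sigma:\ \Sigma\text{ covers the signals}\}. \tag{1}$$

The constraints are linear in $\Sigma$ and a large multiple of the identity satisfies them, so the minimum exists. Two cases are explicit.

**Unrestricted couplings.** Here $\Sigma$ covers if and only if $\Sigma\succeq ss^{\mathsf T}$ for all $s\in S$. Necessity follows by taking $L$ of rank one, and sufficiency from $\|Ls\|^2=\operatorname{tr}(Lss^{\mathsf T}L^{\mathsf T})$. For the ball, $N=D\rho^2$.

**Transfer functions.** Write a waveform as $K=D/2$ complex Fourier amplitudes, and let $L$ multiply amplitude $k$ by an unknown $H_k$. If $g$ has covariance $\Sigma$ and mean zero, then $|L|_\Sigma^2=\sum_k|H_k|^2\,\mathbb E|g_k|^2$. Covering is equivalent to $\mathbb E|g_k|^2\ge\max_{s\in S}|s_k|^2$ for every $k$: single-bin couplings give necessity, and summing over bins gives sufficiency. Hence

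$$N=\sum_{k=1}^K\max_{s\in S}|s_k|^2 .$$

The optimal injection spectrum is thus the upper envelope of the signal spectra. For the ball, $N=K\rho^2$.

## 3. Tools for certifying safety

We now give two upper limits on a gain and show how to apply them to vetoes.

### 3.1. Power and coherent limits

Fix a covering $\Sigma$ and an amplitude $a>0$. Inject $w_i=ag_i$ for $i=1,\dots,m$, where the $g_i$ are independent $\mathcal N(0,\Sigma)$ vectors. For one feature, whose index we omit, the data are $y_i=n_i+aLg_i$.

Let $0<\alpha<1/2$. Choose $\tau\in(0,1)$ with $(\tau e^{1-\tau})^{m/2}\le\alpha$. The *power limit* is

$$U^{\rm pow}=\frac1a\Big(\frac1{m\tau}\sum_i\|y_i\|^2\Big)^{1/2}. \tag{2}$$

For the second limit, let $z$ be the upper $\alpha$-quantile of the standard normal law. Let $Y^2$ be the largest eigenvalue of $\sum_i y_iy_i^{\mathsf T}$, and put

$$R=\max_M\sum_i\langle y_i,Mg_i\rangle,\qquad \kappa=\min_M\sum_i\|Mg_i\|^2,$$

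where $M$ ranges over the elements of $\mathcal C$ with $|M|_\Sigma=1$. In an orthonormal basis of $\mathcal C$, $R$ is the norm of a vector of cross-correlations and $\kappa$ is the smallest eigenvalue of a Gram matrix. The *coherent limit* is

$$U^{\rm coh}=\frac{R+zY}{a(\kappa-z\sqrt\kappa)} \tag{3}$$

if $\kappa>z^2$, and $+\infty$ otherwise.

**Theorem 1.** *Under (H1)–(H3), for every $m$ and every noise, each of the limits (2) and (3) satisfies $\mathbb P(\Gamma(L)>U)\le\alpha$.*

The proof is in Appendix A.1. The power limit suits a few loud injections, and the coherent limit suits many weak ones.

A glitch during the campaign can loosen a limit but cannot invalidate it. One may also delete the $k$ largest terms from (2), with $k$ fixed in advance. By a union bound over the retained subsets, it suffices to replace $m$ by $m-k$ and $\alpha$ by $\alpha/\binom mk$.

### 3.2. From dead time to lost signals

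A veto is a rule $F(t,y)\in\{0,1\}$, applied to the features $y=(y_j)$ of a candidate at time $t$. Let $n(t)$ be the recorded features. Let $\pi$ be the distribution of arrival times, which may be weighted by the detector sensitivity. The dead time is

$$d(F)=\int F(t,n(t))\,\pi(dt).$$

We write $\operatorname{loss}(F)$ for the $\pi$-fraction of times at which adding *some* $s\in S$ results in a veto. It bounds the fraction vetoed in any population of signals from $S$.

Given margins $U_j$, define

$$F^-(t,y)=\min_{\|e_j\|\le U_j}F(t,y+e),\qquad F^+(t,y)=\max_{\|e_j\|\le U_j}F(t,y+e).$$

**Theorem 2.** *Assume (H1)–(H3), and compute each $U_j$ at level $\alpha/J$. With probability at least $1-\alpha$, every veto $F$ satisfies*

$$\operatorname{loss}(F^-)\le d(F),\qquad \operatorname{loss}(F)\le d(F^+).$$

*Proof.* By Theorem 1 and a union bound, $\Gamma_j\le U_j$ for all $j$ with probability at least $1-\alpha$. On this event, both $e=(L_js)_j$ and $-e$ are allowed perturbations for every $s\in S$. Therefore $F^-(t,n+e)\le F(t,n)$ and $F(t,n+e)\le F^+(t,n)$. Maximize over $s$ and integrate over $t$. ∎

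The event in this proof does not involve $F$. The veto can therefore be tuned or trained afterwards, and can combine any number of channels.

Suppose that $F$ combines conditions $\|y_j\|>\theta_j\ge0$ by a logical OR or by a vote, as threshold flags do in [1]. Then $F^-$ is the same veto with thresholds $\theta_j+U_j$, and $F^+$ has thresholds $\theta_j-U_j$. This leaves two options:

- raise the thresholds, which releases some marginally witnessed glitches, and quote the original dead time as the limit on lost signals;
- keep the veto unchanged, and quote the dead time measured at the lowered thresholds.

A channel that does respond to GWs receives a larger margin and need not be discarded.

## 4. The cost of a safety campaign

This section compares the two limits with every possible injection strategy, and then gives examples at the scale of Virgo.

### 4.1. Minimal injected energy

Consider $J$ features in $\mathbb R^b$, with a common coupling space $\mathcal C$ of dimension $r$. *Nominal noise* means that all $n_{ij}$ are independent standard normal vectors.

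A *campaign* makes a bounded but arbitrarily large number of injections and ends with a pass or a fail. It may choose each waveform at random and in the light of all earlier data. We require that:

1. if some $\Gamma_j>\delta$, it passes with probability at most $\alpha$;
2. if all couplings vanish and the noise is nominal, it passes with probability at least $1-\beta$.

Its cost is $\mathbb E\sum_i\|w_i\|^2$ in the second situation. Let $E_{\rm nom}$ be the infimum of the cost when the first requirement is imposed only in nominal noise. Let $E_{\rm any}\ge E_{\rm nom}$ be the infimum when it is imposed for every noise obeying (H2).

**Theorem 3.** *Let $0<\alpha,\beta<1/2$.*

*(a) For every $J$,*

$$E_{\rm any}\le\frac N{\delta^2}\Big(\sqrt r+\sqrt{2\ln(J/\beta)}+\sqrt{2\ln(1/\alpha)}\Big)^2 .$$

*(b) Fix $S$, $\mathcal C$ and $\beta$. As $J\to\infty$, uniformly in $\alpha$, both $E_{\rm nom}$ and $E_{\rm any}$ equal*

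$$(1+o(1))\;2(1-\alpha-\beta)\,\frac N{\delta^2}\Big(\sqrt{\ln J}+\sqrt{\ln(1/\alpha)}\Big)^2. \tag{4}$$

*This value is attained by non-adaptive campaigns using the coherent limit.*

*(c) Fix only $b$ and $\beta$, and suppose that $\ln(1/\alpha)=o(\ln J)$. Then (4) holds uniformly in $D$, $S$ and $\mathcal C$. It is attained by the power limit with $o(\ln J)$ injections.*

The proof occupies Appendices A.2 and A.3. The factor $1-\alpha-\beta$ reflects the option of occasionally skipping the campaign, and is close to one in practice. In (c), the number of injections does not depend on the size or dimension of the waveform family.

### 4.2. Two examples at the scale of Virgo

Take $D=1000$, roughly 0.6 s of data in an 800 Hz band, and let $S$ be the ball of radius $\rho$. We compute the margins obtained for uncoupled features in nominal noise. That noise model affects the size of the margins only, not their validity.

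We use three standard Gaussian concentration bounds [14]. Each of the following events has probability at most $e^{-x^2/2}$:

$$\chi_k>\sqrt k+x,\qquad \chi_k<\sqrt{k-1}-x,\qquad Y>\sqrt m+\sqrt b+x. \tag{5}$$

**Loud injections.** Inject $m=100$ white-noise bursts of root-mean-square SNR 500, so that $\Sigma=\rho^2I$ and $a\rho=\sqrt{250}$. At the 15 s spacing of [1], this takes 25 minutes. Allow $J=10^9$ tiles with $b=2$, each at level $10^{-11}$, for a joint confidence of 99%. The value $\tau=0.29$ is admissible. By (5), with probability at least 0.99, all margins obey

$$U_j^{\rm pow}\le\frac{\sqrt{200}+7.12}{\sqrt{250}\,\sqrt{29}}\,\rho<\frac\rho4 .$$

Raising the tile thresholds by 3 then protects every waveform with SNR up to 12. A threshold veto on these tiles with an original dead time of 0.05% would remove at most 0.05% of such signals.

**Weak injections.** Take the transfer-function model with 2500 channels and $K=500$ bins, and apply (3) to each bin with $z=2.33$. Use $m=1000$ white injections with $\mathbb E|g_k|^2=\rho^2$ and $a\rho=1.6$. Their root-mean-square SNR is about 36.

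Here $2\kappa$ has the $\chi^2_{2000}$ law, and $\mathbb P(R>x\sqrt\kappa)=e^{-x^2/2}$. Take $x=6.3$ in this identity and in (5). With probability at least 0.99, all $1.25\times10^6$ bins have $R\le6.3\sqrt\kappa$, $\sqrt\kappa\ge27.1$ and $Y\le39.4$. Hence

$$U^{\rm coh}\le\frac{6.3+2.33\times39.4/27.1}{1.6\,(27.1-2.33)}\,\rho<\frac\rho4 .$$

The gain of a channel is that of its worst bin, so each channel is certified at 99% confidence. The expected total energy is $1.28\times10^6$, that of about five of the loudest O3 injections. This is 3.3 times the leading term of (4) for $J=2500$ and $\alpha=\beta=0.01$. We claim optimality only asymptotically.

## 5. Couplings that change during the run

Couplings can follow the alignment and tuning of the interferometer, and regular injections were already recommended in [2]. Drawing their times at random gives a guarantee without (H3). The use of amplified random perturbations below is related to the scenario method of [15].

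Divide the run into disjoint slots, each containing a waveform window and its features. The noise and the couplings $L_{tj}\in\mathcal C_j$ of slot $t$ are arbitrary. They may depend on earlier injections, but not on the random numbers of the current or later slots.

Fix tolerances $\delta_j>0$. In each slot, independently with probability $p$, inject $ag_t$ with $g_t\sim\mathcal N(0,\Sigma)$ and $\Sigma$ covering. An injection raises an *alarm* if $\|y_{tj}\|>a\delta_j/4$ for some $j$. A slot is *exposed* if $\Gamma(L_{tj})>\delta_j$ for some $j$. Among the first $T$ slots, let $m_T$, $A_T$ and $B_T$ count the injections, alarms and exposed slots.

**Theorem 4.** *With probability at least $1-\alpha$, simultaneously for all $T$,*

$$B_T\le\frac2p\big(A_T\ln6+\ln(1/\alpha)\big). \tag{6}$$

The proof is in Appendix A.4. The argument of Theorem 2, with margins $\delta_j$, applies in every slot that is neither exposed nor injected. For a uniformly chosen arrival slot, the loss of $F^-$ is therefore at most $d(F)+(m_T+B_T)/T$, counting injected slots as lost.

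The O3 dataset of $2.17\times10^7$ s corresponds to $T\simeq5.4\times10^6$ slots of 4 s. With $p=0.13\%$ and no alarm, (6) limits the exposed fraction to 0.14% at 99% confidence. Each alarm adds about 0.05%. Signals that straddle slots require a second, staggered set of slots, which doubles the injection time.

The no-alarm bound is close to optimal. Suppose a monitor injects in at most $m$ slots, and place a large coupling in $B\le T-m$ slots chosen uniformly at random. With probability at least $(1-B/(T-m))^m$, the monitor misses them all and sees the same data as without coupling. Excluding $B$ exposed slots with error probabilities $\alpha$ and $\beta$ thus requires

$$(1-\beta)\Big(1-\frac B{T-m}\Big)^m\le\alpha .$$

For small $\beta$ and $\ln(1/\alpha)\ll m\ll T$, this gives $B/T\gtrsim\ln(1/\alpha)/m$. With $m=pT$, that is half the value in (6).

## 6. Preparation of future runs

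The method needs a random waveform generator and access to the unthresholded auxiliary features during injections. It replaces the list of safe channels by a table of margins, from which each veto obtains a confidence limit on lost signals.

It has three limitations.

- It requires new injections, so it does not certify the O3 vetoes retroactively.
- Linearity must extend to the injected amplitude. Weak injections with the coherent limit make this easier to meet, whereas Theorem 4 needs loud ones to keep noise alarms rare.
- As in any injection study, the actuator must reproduce the effect of a GW on the channels considered.

The margins of real channels, and their effect on glitch rejection, remain to be measured.

## Appendix A. Additional information and proofs

### A.1. Validity of the two limits

The case $L=0$ is trivial. Assume $L\ne0$ and condition on all the noise, which by (H2) leaves the law of the $g_i$ unchanged.

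**Power limit.** Let $c_k$ be the eigenvalues of $a^2L\Sigma L^{\mathsf T}$, with sum $v=a^2|L|_\Sigma^2$. For $\lambda>0$, Gaussian integration in the eigenbasis gives

$$\mathbb E\,e^{-\lambda\|n+aLg\|^2}=\prod_k\frac{\exp[-\lambda n_k^2/(1+2\lambda c_k)]}{\sqrt{1+2\lambda c_k}}\le(1+2\lambda v)^{-1/2}.$$

Markov's inequality, with $1+2\lambda v=1/\tau$, then yields

$$\mathbb P\Big(\sum_i\|y_i\|^2\le m\tau v\Big)\le e^{\lambda m\tau v}(1+2\lambda v)^{-m/2}=(\tau e^{1-\tau})^{m/2}. \tag{A1}$$

Outside this event, $U^{\rm pow}>|L|_\Sigma\ge\Gamma(L)$.

**Coherent limit.** We invert a test of the correlation between input and residual, in the manner of [7, 16]. Write $L=\gamma M$ with $\gamma=|L|_\Sigma$, and put $C=M\Sigma M^{\mathsf T}$, which has trace one.

The variable $G=-\sum_i\langle n_i,Mg_i\rangle$ is centred normal with variance $\sigma^2=\sum_in_i^{\mathsf T}Cn_i$. Hence $G\le z\sigma$ with probability at least $1-\alpha$.

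Let $q=\sum_i\|Mg_i\|^2\ge\kappa$. Substituting $n_i=y_i-a\gamma Mg_i$ gives $G\ge a\gamma q-R$. The triangle inequality and $C\preceq I$ give

$$\sigma\le\Big(\sum_iy_i^{\mathsf T}Cy_i\Big)^{1/2}+a\gamma\sqrt q\le Y+a\gamma\sqrt q .$$

So $G\le z\sigma$ implies $a\gamma(q-z\sqrt q)\le R+zY$. The function $q-z\sqrt q$ is positive and increasing for $q>z^2$. It follows that $\Gamma(L)\le\gamma\le U^{\rm coh}$. ∎

### A.2. Upper bounds on the cost

Take an optimal $\Sigma$ in (1), and pass if every $U_j$, computed at level $\alpha$, is at most $\delta$. If some $\Gamma_j>\delta$, a pass requires that particular limit to fail. The first requirement therefore holds in any noise. The cost is $ma^2N$.

**Coherent limit.** Suppose that the couplings vanish and the noise is nominal. Let $M_1,\dots,M_r$ be an orthonormal basis of $\mathcal C$ for $|\cdot|_\Sigma$. The vectors $(\langle y_i,M_kg_i\rangle)_{k\le r}$ are independent and identically distributed, with mean zero and identity covariance.

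As $m\to\infty$, the central limit theorem gives $R/\sqrt m\to\chi_r$ in law. The law of large numbers gives $\kappa/m\to1$ and $Y^2/m\to1$. Thus $a\sqrt m\,U^{\rm coh}\to\chi_r+z$ in law.

Choose $a$ so that

$$a\sqrt m\,\delta=\sqrt r+\sqrt{2\ln(J/\beta)}+\sqrt{2\ln(1/\alpha)} .$$

Since $z<\sqrt{2\ln(1/\alpha)}$, (5) shows that the limit of $\mathbb P(U^{\rm coh}>\delta)$ is strictly below $\beta/J$. The second requirement then holds for large $m$, by a union bound. This proves (a).

**Power limit.** In the regime of (c), take

$$m=\Big\lceil\sqrt{\ln J\,\ln(1/\alpha)}\Big\rceil,\qquad \tau=1-2\sqrt{\ln(1/\alpha)/m}.$$

Then $m=o(\ln J)$ and $\tau\to1$. This $\tau$ is admissible because $\ln\tau+1-\tau\le-(1-\tau)^2/2$. By (5), the second requirement holds when

$$ma^2\tau\delta^2=\Big(\sqrt{mb}+\sqrt{2\ln(J/\beta)}\Big)^2 .$$

The cost is $(1+o(1))\,2N\ln J/\delta^2$, with an error term independent of $D$, $S$ and $\mathcal C$.

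**The prefactor.** Fix $\varepsilon\in(0,1)$. Pass without injecting with probability $(1-\varepsilon)\alpha$, and fail without injecting with probability $(1-\varepsilon)\beta$. Otherwise run one of the above campaigns with error probabilities $\varepsilon\alpha$ and $\varepsilon\beta$. Both requirements hold, and the cost is multiplied by $1-(1-\varepsilon)(\alpha+\beta)$. Letting $J\to\infty$ and then $\varepsilon\to0$ gives the upper bounds in (b) and (c).

### A.3. Lower bound on the cost

**Step 1: least favourable couplings.** As $S$ spans $\mathbb R^D$, $\Gamma$ is a norm and $\mathcal L=\{L\in\mathcal C:\Gamma(L)=1\}$ is compact. Let $\mathcal Q$ be the convex hull of $\{L^{\mathsf T}L:L\in\mathcal L\}$. By homogeneity and the minimax theorem,

$$\frac1N=\max_{\Sigma\succeq0,\ \operatorname{tr}\Sigma=1}\ \min_{Q\in\mathcal Q}\operatorname{tr}(\Sigma Q)=\min_{Q\in\mathcal Q}\lambda_{\max}(Q).$$

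There is therefore a finitely supported probability law $\nu$ on $\mathcal L$ with

$$\int\|Lw\|^2\,\nu(dL)\le\|w\|^2/N\quad\text{for all }w. \tag{A2}$$

**Step 2: removing adaptivity.** For $V>0$ and independent standard normal variables $X_j$, put

$$Z_V=\frac1J\sum_{j=1}^J e^{\sqrt VX_j-V/2}.$$

We claim that, for all $V,\zeta>0$,

$$E_{\rm nom}\ge\frac{NV}{\delta^2}\Big(1-\beta-\mathbb P(Z_V<\zeta)-\frac\alpha\zeta\Big). \tag{A3}$$

Take a campaign that meets both requirements in nominal noise, padded with zero injections to a fixed length $m$. Fix $\delta'>\delta$ and $L\in\mathcal L$, and set $v_i=\delta'Lw_i$. Let $\mathbb P_0$ be the law without coupling. Let $\mathbb P_j$ be the law when feature $j$ alone is coupled, through $\delta'L$. The rule for choosing the injections is the same under both laws, so

$$\frac{d\mathbb P_j}{d\mathbb P_0}=\exp\sum_{i\le m}\Big(\langle v_i,y_{ij}\rangle-\tfrac12\|v_i\|^2\Big).$$

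Put $v_i'=v_i$ if $\sum_{k\le i}\|v_k\|^2\le V$, and $v_i'=0$ otherwise. Append a fictitious step, with $v'_{m+1}$ chosen so that $\sum_{i\le m+1}\|v_i'\|^2=V$, and with fresh standard normal data $y_{m+1,j}$. Define

$$X_j=V^{-1/2}\sum_{i\le m+1}\langle v_i',y_{ij}\rangle .$$

Each $v_i'$ is determined before the data of step $i$. Conditioning one step at a time gives $\mathbb E_0\exp(\langle\theta,X\rangle-\|\theta\|^2/2)=1$ for every $\theta\in\mathbb R^J$. Hence the $X_j$ are independent standard normal variables under $\mathbb P_0$, whatever the strategy.

Let $\mathcal E$ be the event that the campaign passes and $\sum_{i\le m}\|v_i\|^2\le V$. On this event, $v_i'=v_i$ for $i\le m$. The fictitious step contributes a factor of conditional mean one. Consequently

$$\alpha\ge\frac1J\sum_j\mathbb P_j(\mathcal E)=\mathbb E_0[Z_V\mathbf 1_{\mathcal E}]\ge\zeta\big(\mathbb P_0(\mathcal E)-\mathbb P(Z_V<\zeta)\big).$$

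Markov's inequality gives

$$\mathbb P_0(\mathcal E)\ge1-\beta-\frac{\delta'^2}V\,\mathbb E_0\sum_i\|Lw_i\|^2 .$$

Combine these inequalities, average over $L$ using (A2), and let $\delta'\downarrow\delta$. This proves (A3).

**Step 3: asymptotics.** Write $u=\sqrt{2\ln J}$ and $x=\sqrt{2\ln(1/\alpha)}$, and let $\Phi$ be the standard normal distribution function. Fix $\varepsilon\in(0,1/2)$.

*Case $x\le\varepsilon u$.* Take $\sqrt V=(1-\varepsilon)u$ and $\zeta=1-\varepsilon$. We use the classical truncated second moment method [17]. Let $Z'\le Z_V$ retain only the terms with $X_j\le u$. Then $\mathbb EZ'=\Phi(\varepsilon u)\to1$. Since $2\sqrt V\ge u$,

$$\operatorname{Var}Z'\le\frac{e^V\Phi(u-2\sqrt V)}J\le\frac{e^{V-(2\sqrt V-u)^2/2}}J=e^{-\varepsilon^2u^2}\to0 .$$

Thus $\mathbb P(Z_V<\zeta)\to0$. Moreover $\alpha/\zeta\le\alpha+\varepsilon$.

*Case $x>\varepsilon u$.* Take $\sqrt V=u+(1-\varepsilon)x$ and $\zeta=\exp[-(1-\varepsilon)^2x^2/2-\sqrt V]$. Because $J(1-\Phi(u-1))\to\infty$, some $X_j$ exceeds $u-1$ with probability tending to one. That term alone gives

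$$Z_V\ge\exp\big[-u^2/2+\sqrt V(u-1)-V/2\big]=\zeta .$$

Moreover $\alpha/\zeta\le\exp[-\varepsilon x^2/2+(1+1/\varepsilon)x]$, which tends to zero uniformly over $x>\varepsilon u$.

In both cases $\sqrt V\ge\frac{1-\varepsilon}{1+\varepsilon}(u+x)$. Inequality (A3) therefore gives, for small $\varepsilon$,

$$E_{\rm nom}\ge\Big(\frac{1-\varepsilon}{1+\varepsilon}\Big)^2\big(1-\alpha-\beta-\varepsilon-o(1)\big)\frac N{\delta^2}(u+x)^2 .$$

The error term depends only on $J$ and $\varepsilon$, and $1-\alpha-\beta>1/2-\beta>0$. Letting $\varepsilon\to0$ completes the proof of Theorem 3. ∎

### A.4. Changing couplings

Condition on the past and on the noise and couplings of slot $t$. If the slot is exposed, select a feature with $\Gamma(L_{tj})>\delta_j$. Apply (A1) to it with $m=1$ and $\tau=1/16$. An injection then fails to raise an alarm with probability at most $e^{15/32}/4<0.4$.

In an exposed slot, the alarm indicator $I_t$ thus has conditional mean at least $0.6p$. The conditional mean of $6^{-I_t}$ is at most

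$$1-0.6p\times\tfrac56=1-\tfrac p2\le e^{-p/2}.$$

In any other slot it is at most one. Hence $6^{-A_T}e^{pB_T/2}$ is a nonnegative supermartingale starting at one. By Ville's maximal inequality, the probability that it ever exceeds $1/\alpha$ is at most $\alpha$. Taking logarithms gives (6). ∎
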